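\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CI}{\mathcal{I}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the effective asymptotic expansion and the higher order Tur\'an inequalities for unimodal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u(n)$ be the number of unimodal sequences of size $n$. Banerjee, Bringmann, and Kane found an effective asymptotic expansion of $u(n)$ to all orders and deduced the higher order Tur\'an inequalities for $n\ge33$. We give short proofs of both results by approximating $u(n)$ with an average of a single Bessel function. The cutoffs and error constants improve, and the finite verification shrinks from $9.4\cdot10^9$ cases to $99$.
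\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(a(n))_{n\ge0}$ be a sequence of positive numbers. Its {\it higher order Tur\'an inequality} at $n\in\N$ is
\begin{multline}\label{turan}
4\left(a^2(n)-a(n-1)a(n+1)\right)\left(a^2(n+1)-a(n)a(n+2)\right)\\
-\left(a(n)a(n+1)-a(n-1)a(n+2)\right)^2\ge0.
\end{multline}
This says that the Jensen polynomial $\sum_{j=0}^3\binom3ja(n-1+j)x^j$ has only real roots, and so it is the cubic analogue of log-concavity. The partition function is log-concave for $n\ge26$ by work of Nicolas \cite{N} and DeSalvo--Pak \cite{DP}, and it satisfies \eqref{turan} for $n\ge95$ by work of Chen--Jia--Wang \cite{CJW}. Griffin--Ono--Rolen--Zagier \cite{GORZ} treated every degree for large $n$. Recently, Zheng \cite{Z} found the sharp thresholds for regular partitions, using a saddle-point estimate valid for $n\ge17000$.

A {\it unimodal sequence} of size $n$ is a sequence of positive integers $a_1\le\dots\le a_r\le c\ge b_s\ge\dots\ge b_1$ with a marked peak $c$ and sum $n$. Let $u(n)$ be their number, with $u(0):=1$. Writing $(q;q)_c:=\prod_{j=1}^c(1-q^j)$ and $T_m:=\frac{m(m+1)}2$, we have the classical identity (see \cite{A,W})
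\begin{equation}\label{gen}
U(q):=\sum_{n\ge0}u(n)q^n=\sum_{c\ge0}\frac{q^c}{(q;q)_c^2}=\frac1{(q;q)_\infty^2}\sum_{m\ge0}(-1)^mq^{T_m}.
\end{equation}
Bringmann and Nazaroglu \cite{BN} derived an exact formula for $u(n)$ from their theory of false theta functions, and Bridges and Bringmann \cite{BB} applied it to log-concavity. From the same formula, Banerjee, Bringmann, and Kane \cite{BBK} obtained an effective expansion of $u(n+s)$ to every order. Fourteen terms of it gave \eqref{turan} for $n\ge9.4\cdot10^9$, and the remaining cases required about $4.5$ years of CPU time.

In this paper, we reprove their results without the exact formula for $u(n)$. Throughout, let
\[
\alpha:=\frac\pi{\sqrt3},\qquad \Phi(x):=\frac{e^{2\alpha\sqrt x}}{8\cdot3^{\frac34}x^{\frac54}}.
\]
We write $(a)_j$ for the rising factorial, $E_j$ for the Euler numbers, and $O_{\le c}(g)$ for a quantity of absolute value at most $c|g|$. For $s,k,m\in\N_0$, define
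\begin{equation}\label{coeff}
\mu_s(k):=\sum_{i=0}^k\binom ki\left(s+\frac1{24}\right)^{k-i}\frac{|E_{2i}|}{8^i},\qquad
a_s(m):=\sum_{\substack{k,j\ge0\\k+j=m}}\frac{\alpha^k\mu_s(k)}{k!}\binom{k+\frac32}{j}\frac{\left(k+\frac52\right)_j}{(-4\alpha)^j}.
\end{equation}

\begin{theorem}\label{T:expansion}
Let $K\in\N$ and $s\in\N_0$. If $\sqrt n\ge\max\{25K,s+1\}$, then
\[
u(n+s)=\Phi(n)\left(\sum_{m=0}^{K-1}\frac{a_s(m)}{n^{\frac m2}}+O_{\le50K!(4s+1)^K}\left(n^{-\frac K2}\right)\right).
\]
\end{theorem}

\begin{remark}
Taking $K=N+2$ gives \cite[Theorems 1.1 and 1.2]{BBK}, with smaller cutoffs and error constants (see Appendix \ref{S:app}). The shifted convexity in \cite[Theorem 1.3]{BBK} needs no analysis, as its authors observe. Indeed, after multiplication by $(1-q^j)^2$, each term with $c\ge1$ in \eqref{gen} has non-negative coefficients and begins with $q^c$. Hence $u(n)-2u(n-j)+u(n-2j)>0$ for all $j\in\N$ and $n\ge2j$.
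\end{remark}

The second result is \cite[Theorem 1.5]{BBK}. Our proof of it does not use Theorem \ref{T:expansion}.

\begin{theorem}\label{T:turan}
The sequence $u$ fails \eqref{turan} exactly for $n\in\{1,\dots,26\}\cup\{28,30,32\}$. In particular, it satisfies \eqref{turan} for all $n\ge33$.
\end{theorem}

Both proofs rest on one approximation. By \eqref{gen}, $u(n)$ is an alternating sum of values of the $2$-colored partition function $p_2$. We replace $p_2$ by its Rademacher main term $F$ and evaluate the resulting sum exactly, as an average $M$ of translates of $F$. Taylor's theorem then gives Theorem \ref{T:expansion} for all shifts at once. For Theorem \ref{T:turan}, we factor the left-hand side of \eqref{turan}. This removes its cancellation, so that rough bounds for $(\log M)''$ and $(\log M)'''$ suffice. These bounds follow from the reality of the zeros of $F$.

Several ingredients have appeared before. The reduction to $p_2$ and its exact formula underlie the computer verification in \cite[Subsection 6.2]{BBK}, and Liu and Zhou \cite{LZ} studied the asymptotics of such alternating sums. The summation is an instance of the classical Abel--Plana formula. Rewriting \eqref{turan} in terms of the ratios $a(n-1)a(n+1)/a^2(n)$ is the starting point of \cite{CJW}; see also \cite{G} for related criteria. The device of splitting off an explicit factor and bounding the holomorphic correction by Cauchy's estimates is used, for example, in \cite[Subsection 2.2]{XZZ}.

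Section \ref{S:prelim} collects classical facts on $p_2$ and on Bessel functions. We study $M$ in Section \ref{S:main} and compare it with $u$ in Section \ref{S:error}. Theorems \ref{T:expansion} and \ref{T:turan} are proved in Sections \ref{S:expansion} and \ref{S:turan}, respectively.

\section{Preliminary considerations}\label{S:prelim}

The standard properties of the Bessel functions $I_\nu$ and $J_\nu$ used below can be found in \cite[Chapter 10]{DLMF}. Define the entire function
\begin{equation}\label{Fdef}
F(x):=\frac{\pi}{6x}I_2\left(2\alpha\sqrt x\right)=\frac\pi6\sum_{k\ge0}\frac{\alpha^{2k+2}x^k}{k!(k+2)!}.
\end{equation}
It is positive and increasing on $[0,\infty)$, as are all its derivatives. Since $|J_2(w)|\le e^{|\operatorname{Im}w|}$, we have
\begin{equation}\label{Fneg}
\left|F\left(-v^2\right)\right|=\left|\frac{\pi J_2(2\alpha v)}{6v^2}\right|\le\frac{\pi e^{2\alpha|\operatorname{Im}v|}}{6|v|^2}\qquad(v\in\mathbb C\setminus\{0\}).
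\end{equation}

Let $p_2(\ell)$ be the coefficient of $q^\ell$ in $(q;q)_\infty^{-2}$, so that $p_2(\ell)=0$ for $\ell<0$. Its exact formula goes back to Rademacher and Zuckerman \cite{RZ}; see \cite[Theorem 1.1]{IJT}.

\begin{theorem}\label{T:rad}
For $\ell\in\N$, we have
\[
p_2(\ell)=\frac{2\pi}{12\ell-1}\sum_{k\ge1}\frac{\mathcal A_k(\ell)}kI_2\left(\frac{\pi\sqrt{12\ell-1}}{3k}\right)=\sum_{k\ge1}\frac{\mathcal A_k(\ell)}{k^3}F\left(\frac{\ell-\frac1{12}}{k^2}\right),
\]
where $\mathcal A_1(\ell)=1$ and the Kloosterman sum $\mathcal A_k(\ell)$ is a sum of $\varphi(k)$ roots of unity.
\end{theorem}

Set $\CI_\nu(z):=\sqrt{2\pi z}\,e^{-z}I_\nu(z)$. Differentiating the series in \eqref{Fdef} gives, for $x>0$ and $k\in\N_0$,
\begin{equation}\label{Fder}
F^{(k)}(x)=2\Phi(x)\left(\frac\alpha{\sqrt x}\right)^k\CI_{k+2}\left(2\alpha\sqrt x\right).
\end{equation}

\begin{lemma}\label{L:bessel}
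Let $\nu,J\in\N$. On $(0,\infty)$, the function $\CI_\nu$ is increasing, takes values in $(0,1)$, and satisfies
\[
\CI_\nu(z)=\sum_{j=0}^{J-1}\binom{\nu-\frac12}j\frac{\left(\nu+\frac12\right)_j}{(-2z)^j}+O_{\le2^\nu}\left(\frac{\left(\nu+\frac12\right)_J}{(2z)^J}\right).
\]
\end{lemma}

\begin{proof}
With $y_+:=\max\{y,0\}$, Poisson's integral \cite[10.32.2]{DLMF} can be written as
\[
\CI_\nu(z)=\frac1{\Gamma\left(\nu+\frac12\right)}\int_0^\infty e^{-v}v^{\nu-\frac12}\left(1-\frac v{2z}\right)_+^{\nu-\frac12}dv,
\]
which gives the first two claims. The absolute values of the Taylor coefficients of $(1-w)^{\nu-1}\sqrt{1-w}$ sum to at most $2^{\nu-1}\cdot2$. Hence $(1-w)_+^{\nu-1/2}$ differs from its Taylor polynomial of degree $J-1$ by at most $2^\nu w^J$ for all $w\ge0$: bound the tail of the series if $w\le1$, and the polynomial itself if $w>1$. Now integrate.
\end{proof}

Let $j_1<j_2<\cdots$ be the positive zeros of $J_2$ and put $r_k:=j_k^2/(4\alpha^2)$. The product formula \cite[10.21.15]{DLMF} gives
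\begin{equation}\label{prod}
F(x)=F(0)\prod_{k\ge1}\left(1+\frac x{r_k}\right),\qquad S(x):=-(\log F)''(x)=\sum_{k\ge1}\frac1{(x+r_k)^2}.
\end{equation}

\begin{lemma}\label{L:S}
For $x\ge99$, we have $x^2S(x)\ge7$.
\end{lemma}

\begin{proof}
The function $\sqrt wJ_2(w)$ solves $y''+(1-\frac{15}{4w^2})y=0$, so $j_{k+1}-j_k>\pi$ by Sturm's comparison theorem. Since $j_k-(k+\frac34)\pi\to0$ by \cite[10.21.19]{DLMF}, it follows that $j_k<(k+\frac34)\pi$, that is, $r_k<\frac34(k+\frac34)^2$. Therefore
\[
x^2S(x)\ge\int_{\frac74}^\infty\left(1+\frac{3t^2}{4x}\right)^{-2}dt\ge\frac{\alpha\sqrt x}2-\frac74\ge7.\qedhere
\]
\end{proof}

Finally, for $\sigma\ge0$, $b>0$, and $k\in\N_0$, the bound $(2i)!\le4^ii!^2$ gives
\begin{equation}\label{moment}
\int_\R\left(\sigma+\frac{t^2}2\right)^ke^{-b|t|}dt=\frac2b\sum_{i=0}^k\binom ki\sigma^{k-i}\frac{(2i)!}{(2b^2)^i}\le\frac2b\,k!^2\left(\sigma+\frac2{b^2}\right)^k.
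\end{equation}

\section{The main term}\label{S:main}

By \cite[24.7.6]{DLMF}, $\frac{dt}{\cosh(\pi t)}$ is a probability measure on $\R$ whose $2i$-th moment is $|E_{2i}|/4^i$. Its density is at most $2e^{-\pi|t|}$. Our approximation to $u(n)$ is $M(n+\frac1{24})$, where
\begin{equation}\label{Mdef}
M(x):=\frac12\int_\R F\left(x+\frac{t^2}2\right)\frac{dt}{\cosh(\pi t)}.
\end{equation}

\begin{lemma}\label{L:sum}
The function $M$ is entire, and
\[
M(x)=\sum_{m\ge0}(-1)^mF\left(x-\frac18-T_m\right).
\]
\end{lemma}

\begin{proof}
Let $f(y):=F(x-\frac{y^2}2)$. By \eqref{Fneg} with $v=\frac y{\sqrt2}+O(1)$, we have
\[
f(y)\ll|y|^{-2}e^{\sqrt2\alpha|\operatorname{Im}y|}\qquad(|y|\to\infty),
\]
locally uniformly in $x\in\mathbb C$. As $\sqrt2\alpha<\pi$, the integral \eqref{Mdef} converges locally uniformly, so $M$ is entire.

Now integrate $\frac{\pi f(y)}{\cos(\pi y)}$ clockwise around the half-disk $|y|\le L$, $\operatorname{Re}y\ge0$, where $L\in\N$ tends to infinity. On the arc we have $|\cos(\pi y)|\gg e^{\pi|\operatorname{Im}y|}$, so the arc contributes $O(\frac1L)$. The integral along the diameter tends to $2\pi iM(x)$. The residue at $y=m+\frac12$ is $(-1)^{m+1}F(x-\frac18-T_m)$, and the identity follows.
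\end{proof}

We next show that the logarithmic derivatives of $M$ are close to those of $F$.

\begin{lemma}\label{L:log}
For $x>0$, we have
\[
-(\log M)''(x)\ge S(x)-\frac{0.8}{x^2},\qquad\left|(\log M)'''(x)\right|\le\frac{2S(x)}x+\frac{2.4}{x^3}.
\]
\end{lemma}

\begin{proof}
Let $\operatorname{Re}z>0$ and $h\ge0$. Since $|z+r_k|\ge r_k$, \eqref{prod} gives
\[
\left|\frac{F(z+h)}{F(z)}-1\right|=\Bigg|\prod_{k\ge1}\left(1+\frac h{z+r_k}\right)-1\Bigg|\le\prod_{k\ge1}\left(1+\frac h{r_k}\right)-1=\frac{F(h)}{F(0)}-1=\sum_{k\ge1}\frac{2\alpha^{2k}h^k}{k!(k+2)!}.
\]
Take $h=\frac{t^2}2$ and integrate, using the equality in \eqref{moment} with $(\sigma,b)=(0,\pi)$. We obtain
\[
\left|\frac{2M(z)}{F(z)}-1\right|\le\frac8\pi\sum_{k\ge1}\binom{2k}k\frac{6^{-k}}{(k+1)(k+2)}\le\frac4{3\pi}\left(\sqrt3-1\right)<0.32.
\]
Thus $g:=\log\frac{2M}F$ is holomorphic in the right half-plane, with $|g|\le-\log(0.68)<0.4$. Cauchy's estimates on the disk $|z-x|<x$ give $|g''(x)|\le0.8x^{-2}$ and $|g'''(x)|\le2.4x^{-3}$. The lemma follows because $(\log F)''=-S$ and $0<(\log F)'''(x)=2\sum_k(x+r_k)^{-3}\le2S(x)/x$.
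\end{proof}

\section{The terms $k\ge2$}\label{S:error}

The rest of the Rademacher series can be estimated trivially.

\begin{proposition}\label{P:error}
For $n\ge99$ and $x:=n+\frac1{24}$, we have
\[
|u(n)-M(x)|\le4\sqrt x\,e^{-\alpha\sqrt x}F(x).
\]
\end{proposition}

\begin{proof}
Set $R(\ell):=p_2(\ell)-F(\ell-\frac1{12})$. By \eqref{gen} and Lemma \ref{L:sum},
\[
u(n)-M(x)=\sum_{m\ge0}(-1)^mR(n-T_m).
\]
At most $\sqrt{2x}+\frac12$ terms have $T_m<n$. By Theorem \ref{T:rad}, each of them has absolute value at most
\[
\sum_{k\ge2}\frac{k-1}{k^3}F\left(\frac x4\right)=(\zeta(2)-\zeta(3))F\left(\frac x4\right)\le0.45F\left(\frac x4\right).
\]
For the other terms we use $|R(0)|\le1+F(0)=1+\frac{\pi^3}{36}$ and, by \eqref{Fneg}, $|R(\ell)|\le\frac\pi{6|\ell|}$ for $\ell<0$. The $i$-th triangular number greater than $n$ is at least $n+T_i$, and $\sum_{i\ge1}T_i^{-1}=2$. So these terms contribute at most $1+\frac{\pi^3}{36}+\frac\pi3<3$. Since $F(\frac x4)\ge F(0)(1+\frac{\alpha^2x}{12})\ge24$, we get
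\[
|u(n)-M(x)|\le\left(0.45\sqrt{2x}+0.35\right)F\left(\frac x4\right)\le\sqrt{\frac x2}\,F\left(\frac x4\right).
\]
Finally, $F(\frac x4)\le4\sqrt2e^{-\alpha\sqrt x}F(x)$ by \eqref{Fder}, because $\CI_2$ is increasing.
\end{proof}

\section{Proof of Theorem \ref{T:expansion}}\label{S:expansion}

\begin{proof}[Proof of Theorem \ref{T:expansion}]
Put $\sigma:=s+\frac1{24}\le\sqrt n$, $x:=n+\sigma$, $h=h(t):=\sigma+\frac{t^2}2$, and $B:=4s+1$. Then $\mu_s(k)=\int_\R h^k\frac{dt}{\cosh(\pi t)}$. We apply Taylor's theorem to $F(n+h)$ in \eqref{Mdef}. By \eqref{Fder} and $\CI_{K+2}\le1$, this gives
\begin{equation}\label{taylor}
\frac{M(x)}{\Phi(n)}=\sum_{k=0}^{K-1}\frac{\alpha^k\mu_s(k)}{k!\,n^{\frac k2}}\CI_{k+2}\left(2\alpha\sqrt n\right)+\frac{\rho}{n^{\frac K2}},
\end{equation}
where
\[
0\le\rho\le\frac{2\alpha^K}{K!}\int_\R h^Ke^{2\alpha\left(\sqrt{n+h}-\sqrt n\right)-\pi|t|}dt.
\]
There are three errors to estimate.

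First we bound $\rho$. We have $2(\sqrt{n+h}-\sqrt n)\le1+\min\{\frac{t^2}{2\sqrt n},\sqrt2|t|\}$, as well as $\pi-\frac\alpha2>2$ and $\pi-\sqrt2\alpha>\frac12$. Considering $|t|\le\sqrt n$ and $|t|>\sqrt n$ separately, we find that
\[
e^{2\alpha\left(\sqrt{n+h}-\sqrt n\right)-\pi|t|}\le e^\alpha\left(e^{-2|t|}+e^{-\frac{\sqrt n}4}e^{-\frac{|t|}4}\right).
\]
The substitution $t\mapsto8t$ shows that the second summand contributes no more than the first, since $h(8t)\le64h(t)$ and $8^{2K+1}\le e^{25K/4}\le e^{\sqrt n/4}$. Hence \eqref{moment} with $b=2$ gives
\[
\rho\le4e^\alpha K!\,\alpha^K\left(\sigma+\frac12\right)^K\le25K!B^K.
\]

Next we insert Lemma \ref{L:bessel}, with $J=K-k$, into the $k$-th term of \eqref{taylor}. By \eqref{coeff}, the main terms add up to $\sum_{m<K}a_s(m)n^{-m/2}$. Since $2\alpha(\sigma+\frac2{\pi^2})\le B$, \eqref{moment} with $b=\pi$ gives $(2\alpha)^k\mu_s(k)\le\frac4\pi k!^2B^k$. So the remainders add up to at most $n^{-K/2}$ times
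\[
\frac{16}\pi B^K\sum_{k=0}^{K-1}\frac{k!\left(k+\frac52\right)_{K-k}}{(4\alpha)^{K-k}}\le\frac{16}\pi K!B^K\sum_{j\ge1}\left(\frac5{8\alpha}\right)^j\le3K!B^K.
\]

Lastly, Proposition \ref{P:error}, together with $F(x)\le2\Phi(x)$ and $\sqrt x\le\sqrt n+\frac12$, gives
\[
\frac{|u(n+s)-M(x)|}{\Phi(n)}\le8e^{\frac\alpha2}\sqrt n\,e^{-\alpha\sqrt n}\le\frac{20(K+1)!}{\alpha^{K+1}n^{\frac K2}}\le\frac{13K!}{n^{\frac K2}}.
\]
As $25+3+13<50$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{T:turan}}\label{S:turan}

For $n\in\N$, let
\[
D_n:=u^2(n)-u(n-1)u(n+1),\qquad\delta_n:=2\log u(n)-\log u(n-1)-\log u(n+1).
\]
These have the same sign. If they are positive, then we set
\[
w_n:=\frac{u(n)}{\sqrt{D_n}}=\left(1-e^{-\delta_n}\right)^{-\frac12}>1.
\]

\begin{lemma}\label{L:criterion}
Suppose that $\delta_n,\delta_{n+1}>0$. Then $u$ satisfies \eqref{turan} at $n$ if and only if $|w_{n+1}-w_n|\le1$. Moreover,
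\[
|w_{n+1}-w_n|\le\frac{|\delta_{n+1}-\delta_n|}{2\min\{\delta_n,\delta_{n+1}\}^{\frac32}}.
\]
\end{lemma}

\begin{proof}
Write $v:=w_n$ and $w:=w_{n+1}$. The left-hand side of \eqref{turan}, divided by $u^2(n)u^2(n+1)$, is
\[
\frac4{v^2w^2}-\left(1-\left(1-\frac1{v^2}\right)\left(1-\frac1{w^2}\right)\right)^2=\frac{\left((v+w)^2-1\right)\left(1-(v-w)^2\right)}{v^4w^4}.
\]
This proves the first claim. Since $1-e^{-\delta}\ge\delta e^{-\delta/2}$, the derivative of $(1-e^{-\delta})^{-1/2}$ has absolute value at most $\frac12\delta^{-3/2}$, which proves the second.
\end{proof}

\subsection{Proof of Theorem \ref{T:turan} for $n\ge100$}

Let $x:=n-1+\frac1{24}>99$ and $Y:=x^2S(x)$, so that $Y\ge7$ by Lemma \ref{L:S}. As $F$ is increasing, we have $F\le2M$ on $(0,\infty)$. For $i\in\{0,1,2,3\}$, Proposition \ref{P:error} therefore gives
\[
\left|\frac{u(n-1+i)}{M(x+i)}-1\right|\le8\sqrt x\,e^{-\alpha\sqrt x}\le\frac{1.13}{x^3}.
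\]
Here we used that $8x^{7/2}e^{-\alpha\sqrt x}$ decreases for $x\ge99$ and equals $1.122\ldots$ at $99$. Thus
\[
\log u(n-1+i)=\log M(x+i)+O_{\le1.2}\left(x^{-3}\right).
\]

By the mean value theorem, the second and third differences of $\log M$ at these four points are values of $(\log M)''$ and $(\log M)'''$ on $[x,x+3]$. On this interval, \eqref{prod} shows that $S$ lies between $(\frac x{x+3})^2S(x)\ge0.94S(x)$ and $S(x)$. Lemma \ref{L:log} now yields
\begin{align*}
x^2\min\{\delta_n,\delta_{n+1}\}&\ge0.94Y-0.8-\frac{4\cdot1.2}x\ge0.81Y,\\
x^3|\delta_{n+1}-\delta_n|&\le2Y+2.4+8\cdot1.2=2Y+12.
\end{align*}
By Lemma \ref{L:criterion},
\[
|w_{n+1}-w_n|\le\frac{Y+6}{0.729\,Y^{\frac32}}\le\frac{13}{0.729\cdot7^{\frac32}}<1,
\]
and hence \eqref{turan} holds.

\subsection{Completing the proof of Theorem \ref{T:turan}}

For $n\le99$ we only need $u(0),\dots,u(101)$, which are read off from \eqref{gen}. A convenient recurrence comes from multiplying \eqref{gen} by $(q;q)_\infty^3$ and using Jacobi's identity:
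\[
U(q)\sum_{m\ge0}(-1)^m(2m+1)q^{T_m}=(q;q)_\infty\sum_{m\ge0}(-1)^mq^{T_m}.
\]
The sequence begins $1,1,3,6,12,21,38,63,106,170$. As checkpoints, we record $u(50)=55037936$ and $u(101)=1139327818260$.

The numbers $D_1,\dots,D_8$ are $-2,3,0,18,-15,121,-59,526$. For $n\in\{1,4,5,6,7\}$ we have $D_nD_{n+1}<0$. For $n\in\{2,3\}$ we have $D_nD_{n+1}=0$, while the square in \eqref{turan} is $6^2$ and $9^2$, respectively. So \eqref{turan} fails for $n\le7$.

\begin{table}[ht]
\caption{The values of $w_{d+i}$ for $8\le d+i\le100$, each with error less than $0.01$.}\label{tab}
\small
\begin{tabular}{|r|rrrrrrrrrr|}
\hline
$d\,\backslash\,i$&1&2&3&4&5&6&7&8&9&10\\
\hline
0&&&&&&&&4.62&20.62&5.74\\
10&19.51&6.43&14.78&7.81&12.36&8.85&13.08&9.68&13.31&10.77\\
20&13.43&11.74&14.05&12.52&14.58&13.45&15.05&14.27&15.69&15.02\\
30&16.29&15.81&16.86&16.55&17.49&17.25&18.10&17.96&18.70&18.65\\
40&19.32&19.31&19.92&19.97&20.52&20.62&21.13&21.25&21.73&21.88\\
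50&22.32&22.49&22.92&23.10&23.50&23.70&24.08&24.30&24.66&24.89\\
60&25.24&25.47&25.81&26.05&26.38&26.62&26.94&27.18&27.50&27.75\\
70&28.05&28.30&28.60&28.86&29.15&29.40&29.69&29.95&30.24&30.49\\
80&30.77&31.03&31.31&31.56&31.84&32.09&32.37&32.62&32.89&33.14\\
90&33.41&33.67&33.93&34.18&34.45&34.70&34.96&35.21&35.47&35.72\\
\hline
\end{tabular}
\end{table}

For $8\le n\le100$ we have $D_n>0$, and Table \ref{tab} lists $w_n$. The entries for $n$ and $n+1$ differ by at least $1.05$ if $8\le n\le26$ or $n\in\{28,30,32\}$, and by at most $0.94$ for all other $n$ with $8\le n\le99$. Lemma \ref{L:criterion} completes the proof of Theorem \ref{T:turan}.\qed

\appendix
\section{Comparison of constants}\label{S:app}

We check that Theorem \ref{T:expansion} contains \cite[Theorems 1.1 and 1.2]{BBK}. Let $K=N+2\ge5$. Those theorems state that, for $n\ge n_N(s)$,
\[
u(n+s)=\frac{\Phi(n)}{\sqrt\pi}\left(\sum_{m=0}^{K-1}\frac{A_s(m)}{n^{\frac m2}}+O_{\le C_N(s)}\left(n^{-\frac K2}\right)\right),
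\]
where for $s=0$ the constants are denoted by $n_N$, $A(m)$, and $C_N$. An asymptotic expansion determines its coefficients, so $A_s(m)=\sqrt\pi\,a_s(m)$. For instance, \eqref{coeff} gives
\[
a_s(0)=1,\qquad a_s(1)=\frac{(6s+1)\pi}{6\sqrt3}-\frac{15\sqrt3}{16\pi},\qquad a_0(2)=\frac{13\pi^2}{864}-\frac{35}{96}+\frac{315}{512\pi^2},
\]
in agreement with the values listed in \cite[Appendix A]{BBK}.

The cutoffs defined in \cite{BBK} satisfy
\[
n_N=\left(\frac{3(3K-2)\log(6K-4)}{1.3^2}\right)^4\ge(15K)^4,\qquad n_N(s)\ge\max\left\{n_N-s,2s^4,4\right\}.
\]
Thus $n\ge n_N(s)$ implies $n\ge(s+1)^2$ and $2n\ge(15K)^4$, so Theorem \ref{T:expansion} applies.

For the error constants, we keep a single term from each definition in \cite{BBK}. Using $\cosh(y)\ge\frac{y^K}{2K!}$, we get $C_N\ge1.3(2K-2)!$ and, for $s\in\N$,
\[
C_N(s)\ge461.7(2K-2)!\,s^{\frac32}\cosh\left(2\alpha\sqrt s\right)\left(\frac{5(s+1)}4\right)^{\frac K2-1}\ge\frac{230(2K-2)!}{K!}(3.6s)^K.
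\]
By induction, $(2K-2)!\ge2.8\cdot2^{K-5}K!^2$ for $K\ge5$. Hence $C_N\ge400K!$ and $C_N(s)\ge20K!(7.2s)^K\ge100K!(5s)^K$. In both cases the constant exceeds $50\sqrt\pi K!(4s+1)^K$, as required.

\medskip
\noindent{\small{\it Note on references to} \cite{BBK}. Its introduction numbers theorems and remarks with a shared counter. The results cited above as Theorems 1.1, 1.2, 1.3, and 1.5 are its four theorems in order: the expansion of $u(n)$, the expansion of $u(n+s)$, shifted convexity, and the higher order Tur\'an inequalities. With both remarks counted, they carry the numbers 1.1, 1.3, 1.4, and 1.6.}

\end{document}
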